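\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.4in]{geometry}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\mathrm{sgn}}

\title[Homological stability by inclusion--exclusion]{Homological stability for configuration spaces by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the spaces $C_n(M;X)$ of $n$ unordered points in a connected open manifold $M$, labelled by a path-connected space $X$, have homological stability in the optimal integral range $2* \leq n$. An alternating sum of transfer maps is left inverse to stabilisation, and we show that in this range it is also right inverse. By general position, a cycle of small degree has at all times a point which is free to move to the boundary, and such a point makes the terms of the sum cancel in pairs.

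The proof uses no induction on $n$, no spectral sequence, no highly connected complex, and no previous calculation of the homology of a configuration space. It applies to topological manifolds, and in dimensions at least three it also gives the range $* \leq n$ after inverting $2$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\bar M$ be a connected topological manifold of dimension $d \geq 2$ with non-empty boundary, let $M$ be its interior, and let $(X,x_0)$ be a path-connected based space. We write
$$C_n = C_n(M;X) := \mathrm{Emb}(\{1,\ldots,n\},M) \times_{\Sigma_n} X^n$$
for the space of $n$-element subsets of $M$ whose elements carry labels in $X$. Bringing in a new point from $\cE \in \partial\bar M$ defines a stabilisation map $s \colon C_n \to C_{n+1}$. In the other direction there are transfer maps $t_j \colon H_*(C_n) \to H_*(C_{n-j})$, which delete $j$ points in all possible ways. Both constructions are recalled in \S\ref{sec:Transfer}. We combine them into
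$$r := t_1 - s\,t_2 + s^2 t_3 - \cdots \colon H_*(C_{n+1}) \lra H_*(C_n).$$

\begin{MainThm}\label{thm:Main}
The map $s \colon H_i(C_n;\bZ) \to H_i(C_{n+1};\bZ)$ is split injective for every $i$, with left inverse $r$, and is an isomorphism for $2i \leq n$.
\end{MainThm}

Refining one dimension count in the proof gives the following.

\begin{MainThm}\label{thm:Half}
If $d \geq 3$, then $s$ is an isomorphism on $H_i(-;\bZ[\tfrac12])$, and hence on rational homology, for $i \leq n$.
\end{MainThm}

\begin{rem}
These theorems are known, and our contribution is the proof. Theorem \ref{thm:Main} is Theorem A of Randal-Williams \cite{RW}, except that we do not assume $\bar M$ to be compact. For $X=*$ stability is due to McDuff \cite{McDuff} and the range to Segal \cite{Segal}, following Nakaoka \cite{Nakaoka} for symmetric groups and Arnol'd \cite{Arnold} for the plane. The rational case of Theorem \ref{thm:Half} is Theorem B of \cite{RW}, and the improvement to $\bZ[\tfrac12]$ is due to Kupers and Miller \cite{KM} and to Cantero and Palmer \cite{CP}. The results of \cite{RW} on closed manifolds are deduced there from the open case, and we do not revisit them.

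The proof in \cite{RW} is an induction on $n$ over all manifolds at once. It needs the connectivity of the complex of injective words, two spectral sequences, and a separate stability theorem for adding punctures. The cellular approach of \cite{RWCells} rests on the contractibility of an arc complex. Segal's proof, and its streamlined form in \cite{KM}, take as input either results on the homology of symmetric products or F.~Cohen's calculation \cite{CLM} for $\bR^d$, and do not treat labels. The quick argument in \cite{RWMonoids} is carried out over the rationals. Apart from collars and singular chains, the proof below needs only Poincar\'e duality and basic dimension theory, which serve to justify one appeal to general position.

Several of our ingredients are borrowed. Obtaining split injectivity from the transfer goes back to Nakaoka, Dold \cite{Dold} and McDuff, and $r$ is just a closed formula for such a splitting. Sorting the points of a configuration by one coordinate is the idea of Fox and Neuwirth \cite{FN} and Fuks \cite{Fuks}. Cutting $M$ down to a dense cell, and estimating the remainder with compactly supported cohomology, is taken from Segal's proof. For ordered configurations, the picture that at most $2i$ points move in a class of degree $i$ is familiar from representation stability \cite{CEF, MW}. The step which we have not seen elsewhere is the cancellation of \S\ref{sec:Cancel}, which turns general position directly into stability.
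\end{rem}

\subsection{Outline}

In \S\ref{sec:Transfer} we check that $rs=\Id$. What remains is to show that
\begin{equation}\label{eq:Pi}
\Pi := \Id - sr = \sum_{j=0}^n (-1)^j s^j t_j \colon H_i(C_n) \lra H_i(C_n)
\end{equation}
is zero when $2i<n$. This operator sends a configuration to the signed sum, over its subsets $S$, of the result of removing $S$ and parking the same number of points on the boundary.

The idea is easiest to see when $M$ is a half-plane with vertical boundary. Call a point of a configuration \emph{free} if no other point has the same height. A free point can be slid horizontally to the boundary without meeting anything. Once it is there, parking it changes nothing, so the terms of $\Pi$ cancel in pairs. On the other hand, a configuration with no free point satisfies at least $n/2$ independent equalities between heights, so a cycle of degree less than $n/2$ can avoid all such configurations.

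We define free points for general $M$ and $X$ in \S\ref{sec:Free}. The cancellation is carried out in \S\ref{sec:Cancel}, and the dimension count in \S\ref{sec:GP}, where Theorem \ref{thm:Main} is proved. In \S\ref{sec:Half} we prove Theorem \ref{thm:Half}. Up to the end of \S\ref{sec:Cancel} the coefficients are arbitrary.

\section{Stabilisation maps and the transfer}\label{sec:Transfer}

Write $\bar C_n := C_n(\bar M;X)$. A collar of the boundary \cite{Brown} gives a homotopy of embeddings $\kappa_u \colon \bar M \to \bar M$ with $\kappa_0=\Id$ and $\kappa_u(\bar M) \subset M$ for $u>0$. Hence the inclusion $C_n \subset \bar C_n$ is a homotopy equivalence, and we identify the homology of these two spaces. As in \cite[\S 4]{RW}, the stabilisation map is
$$s(c) := e(c \cup \{\cE\}),$$
where $e$ is a self-embedding of $\bar M$ which is isotopic to the identity and carries $M \cup \{\cE\}$ into $M$. Points added to a configuration are always given the label $x_0$.

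\begin{lem}\label{lem:Add}
Let $\xi_1,\ldots,\xi_j$ be distinct points in the component of $\partial\bar M$ containing $\cE$. The map $C_n \to \bar C_{n+j}$ given by $c \mapsto c \cup \{\xi_1,\ldots,\xi_j\}$ induces $s^j$ on homology.
\end{lem}
\begin{proof}
For $j=1$, slide $\xi_1$ along the boundary to $\cE$ and then apply the isotopy from $\Id$ to $e$. For $j>1$ the map is homotopic to $c \mapsto \kappa_1(c \cup \{\xi_2,\ldots,\xi_j\}) \cup \{\xi_1\}$, so the claim follows by iteration.
\end{proof}

Let $E_j \to C_n$ be the finite covering space consisting of pairs $(c,S)$, where $S \subset c$ has $j$ elements. A singular simplex $\sigma$ of $C_n$ consists of $n$ maps from the standard simplex to $M \times X$, which we call its \emph{strands}. The lifts of $\sigma$ to $E_j$ are the $(\sigma,S)$ with $S$ a set of $j$ strands, and the transfer of the covering is the chain map $\sigma \mapsto \sum_{|S|=j} (\sigma,S)$. Following this by the map $(c,S) \mapsto c \setminus S$ defines
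$$t_j \colon H_*(C_n) \lra H_*(C_{n-j}).$$
Thus $t_0=\Id$, and we set $t_j=0$ for $j>n$.

\begin{lem}\label{lem:Left}
We have $rs=\Id$.
\end{lem}
\begin{proof}
A set of $j \geq 1$ strands of $s(\sigma)$ either omits the new strand or contains it. As $e$ induces the identity on homology, this gives $t_j s = s\, t_j + t_{j-1}$. Therefore
$$rs = \sum_{j \geq 1} (-1)^{j-1}\big(s^j t_j + s^{j-1} t_{j-1}\big),$$
and this finite sum telescopes to $t_0$.
\end{proof}

\section{Free points}\label{sec:Free}

We first simplify the labels.

\begin{lem}\label{lem:Labels}
To show that $\Pi$ vanishes on $H_i(C_n(M;X))$ for all path-connected $X$, it suffices to treat connected open subsets $X \subset \bR^{d'}$ with $d' \geq 2$.
\end{lem}
\begin{proof}
The operator $\Pi$ is natural for based maps of $X$. The functor $C_n(M;-)$ preserves weak equivalences, as $C_n(M;X)$ is a bundle over $C_n(M;*)$ with fibre $X^n$. So we may take $X$ to be a connected simplicial complex. The labels occurring in any one cycle lie in a finite connected subcomplex containing $x_0$, and such a complex is a deformation retract of an open subset of some $\bR^{d'}$.
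\end{proof}

From now on $X$ is such an open set. We put $m := d+d'$, so that $C_n$ is a manifold of dimension $nm$. The next lemma is a form of a theorem of Doyle and Hocking \cite{DH}.

\begin{lem}\label{lem:Dense}
Let $N$ be a connected manifold of dimension at least $2$, possibly with boundary, and let $x \in N$. There is an open embedding $\phi \colon W \to N$ with dense image and $\phi(0)=x$, where $W$ is a Euclidean space if $x$ is an interior point and a closed half-space otherwise.
\end{lem}
\begin{proof}
Write $B(\rho) \subset W$ for the closed ball of radius $\rho$ about $0$, and choose a dense sequence $q_1,q_2,\ldots$ in the interior $N^\circ$. Start with $\rho_0=1$ and any open embedding $\phi_0 \colon W \to N$ sending $0$ to $x$.

Given $\phi_{k-1}$ and $\rho_{k-1}$, let $A := \phi_{k-1}(B(\rho_{k-1}))$. The manifold $N^\circ \setminus A$ is connected by Mayer--Vietoris, because $N^\circ$ and $\phi_{k-1}(W^\circ) \setminus A$ are. So its compactly supported homeomorphisms act transitively on it. Hence there is a homeomorphism $f$ of $N$, fixing $A$ pointwise, such that the image of $\phi_k := f\phi_{k-1}$ contains $q_k$. (If $q_k \in A$, take $f=\Id$.) Choose $\rho_k \geq \rho_{k-1}+1$ with $q_k \in \phi_k(B(\rho_k))$. The map $\phi$ which agrees with $\phi_k$ on $B(\rho_k)$ for every $k$ is then an open embedding whose image contains every $q_k$.
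\end{proof}

Applied to $(X,x_0)$, the lemma gives a dense open set $V \subset X$, which we identify with a vector space having origin $x_0$. Choose a continuous function $g \colon X \to [0,1]$ which is positive exactly on $V$.

Applied to $(\bar M,\cE)$, it gives $\phi \colon \bR^d_+ \to \bar M$. On the dense open set $U := \phi(\bR^d_+ \setminus 0)$ we use the polar coordinates $\phi(z) \mapsto (1/|z|,\, z/|z|)$ to identify
$$U = (0,\infty) \times D.$$
Here $D$ is a closed hemisphere, which we regard as a round disc in $\bR^{d-1}$ placed so that $0 \in \partial D$. Then $U \cap M = (0,\infty) \times D^\circ$, and the line $(0,\infty) \times \{0\}$ lies in the component of $\partial \bar M$ containing $\cE$. We call this line the \emph{kerb}.

The \emph{height} $h$ of a point of $M \cup U$ is its first coordinate if it lies in $U$, and is $0$ if it lies in the closed nowhere dense set $K := M \setminus U$. This function is continuous: for $a>0$ the set $\{h \geq a\}$ is cut out by the compact set $\phi(B(1/a))$, and so is closed.

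If $p$ is a point of a configuration $c \in C_n$, with label $x$, its \emph{clearance} is
$$\gamma(p) := \min\Big(\{h(p),\, g(x)\} \cup \big\{\,|h(p)-h(q)| \;\big|\; q \in c,\ q \neq p\,\big\}\Big).$$
This is a continuous function of the pair $(c,p)$. We call $p$ \emph{free} if $\gamma(p)>0$. In other words, $p$ lies in $U$, its label lies in $V$, and no other point of $c$ has the same height. Let $Y \subset C_n$ be the open set of configurations having at least one free point.

\section{Cancellation}\label{sec:Cancel}

\begin{prop}\label{prop:Cancel}
The operator $\Pi$ vanishes on the image of $H_*(Y) \to H_*(C_n)$.
\end{prop}

Fix $\delta>0$. For a configuration $c \in C_n$ and a subset $S \subset c$ we will define $\Phi(c,S) \in \bar C_n$, by moving the points of large clearance to the kerb and parking the points of $S$ along it. Clearances are always measured in $c$, so do not depend on $S$.

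Choose a continuous function $\chi \colon [0,\infty) \to [0,1]$ equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. For $p \in c$ define a labelled point $p'$ of $\bar M$ as follows. If $\gamma(p)<\delta$, let $p':=p$. If $\gamma(p)>0$, write $p$ together with its label as $(a,y,v) \in (0,\infty) \times D^\circ \times V$, and let
$$p' := (a,\lambda y,\lambda v), \qquad \lambda := \chi(\gamma(p)).$$
These two conditions are open and the definitions agree when both hold, so $p'$ depends continuously on $(c,p)$. It has the same height as $p$, and it lies in $M$ unless $\lambda=0$.

We would like to park each point of $S$ at its own height, but two of them may have equal heights, so we make them queue. Let $a_1 \leq \cdots \leq a_j$ be the heights of the points of $S$, put $a_0=b_0=0$, and define
\begin{equation}\label{eq:Queue}
b_k := \max\big(a_k,\; b_{k-1}+\delta/n\big) \qquad (1 \leq k \leq j).
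\end{equation}
The numbers $0<b_1<\cdots<b_j$ depend continuously on $(c,S)$, and it is immediate from \eqref{eq:Queue} that
\begin{equation}\label{eq:Bound}
a_k \leq b_k \leq a_k + k\delta/n \leq a_k+\delta.
\end{equation}
Giving the parked points the label $x_0$, we set
$$\Phi(c,S) := \{p' \mid p \in c \setminus S\} \cup \{(b_1,0),\ldots,(b_j,0)\}.$$
These $n$ points of $\bar M$ are distinct. Indeed, a point $p \in c \setminus S$ with $\gamma(p) \leq \delta$ has not moved, so is not on the kerb. A point $p \in c \setminus S$ with $\gamma(p)>\delta$ may have moved, but its height differs from that of every other point of $c$, and by \eqref{eq:Bound} from every $b_k$. Thus we have continuous maps $\Phi \colon E_j \to \bar C_n$.

\begin{lem}\label{lem:Phi}
\begin{enumerate}[(i)]
\item The chain map $\sigma \mapsto \sum_S (-1)^{|S|}\,\Phi(\sigma,S)$, where $S$ runs over all sets of strands of $\sigma$, induces $\Pi$.
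\item If $p \in c \setminus S$ has $\gamma(p)>2\delta$, then $\Phi(c,S \cup \{p\}) = \Phi(c,S)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), deform $\chi$ linearly to the constant function $1$. The points remain distinct, by the argument just given. Then slide each $b_k$ linearly to $k$. This is a homotopy from $\Phi \colon E_j \to \bar C_n$ to the map
$$(c,S) \longmapsto (c \setminus S) \cup \{(1,0),\ldots,(j,0)\}.$$
So by Lemma \ref{lem:Add} the terms with $|S|=j$ induce $(-1)^j s^j t_j$.

For (ii), the point $p'$ is $(h(p),0)$ with label $x_0$. We must therefore show that adding $p$ to $S$ inserts $h(p)$ into the list $b_1,\ldots,b_j$ and changes nothing else. Let $k \geq 0$ be the largest index with $a_k<h(p)$. As $k \leq j<n$, \eqref{eq:Bound} gives
$$b_k+\delta/n \leq a_k+\delta < h(p).$$
So the new list begins $b_1,\ldots,b_k,h(p)$. If $k<j$ then $b_k+\delta/n < h(p)+\delta/n < a_{k+1}$. Hence the next entry of both lists is $a_{k+1}$, and from there on they agree.
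\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Cancel}]
Let $z$ be a singular cycle in $Y$. By compactness there is a $\delta>0$ such that every configuration in the support of $z$ has a point of clearance greater than $2\delta$. After repeated barycentric subdivision, each simplex $\sigma$ of $z$ has a single strand $p$ whose clearance exceeds $2\delta$ on the whole of $\sigma$. By Lemma \ref{lem:Phi}(ii), for each set $S$ of strands not containing $p$, the terms of $\sum_S (-1)^{|S|}\Phi(\sigma,S)$ indexed by $S$ and by $S \cup \{p\}$ cancel. So $\Pi[z]=0$ by Lemma \ref{lem:Phi}(i).
\end{proof}

\section{General position}\label{sec:GP}

We now show that $Z := C_n \setminus Y$ has codimension at least $n/2$, so that cycles of smaller degree can be moved off it. We use the following standard facts, in which all spaces are locally compact, separable and metrisable, and $H^*_c$ is sheaf cohomology with compact supports.
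\begin{enumerate}[(a)]
\item A closed nowhere dense subset of a $k$-manifold has dimension at most $k-1$, and $\dim(A \times B) \leq \dim A+\dim B$ \cite[Theorems IV 3 and III 4]{HW}.
\item With coefficients in any sheaf, $H^q_c(A)=0$ for $q>\dim A$, and a closed subset $B \subset A$ gives an exact sequence $H^q_c(A \setminus B) \to H^q_c(A) \to H^q_c(B)$ \cite[II.16 and II.10]{Bredon}.
\item For a $k$-manifold $N$ with orientation sheaf $w$ and a local system $L$, Poincar\'e duality $H_i(N;L) \cong H^{k-i}_c(N;L \otimes w)$ is natural for open inclusions \cite[V.9]{Bredon}.
\end{enumerate}

\begin{prop}\label{prop:GP}
The map $H_i(Y;\bZ) \to H_i(C_n;\bZ)$ is surjective for $2i<n$.
\end{prop}
\begin{proof}
Let $w$ be the orientation sheaf of $C_n$. By (b) and (c) it is enough to show that $H^{nm-i}_c(Z;w)=0$.

Sort the points of a configuration by height. There will be $k$ points of height zero, followed by groups of $n_1,\ldots,n_l$ points at heights $0<a_1<\cdots<a_l$. The configuration lies in $Z$ exactly when every point which forms a group by itself has its label outside $V$. The configurations in $Z$ of a given type $(k;n_1,\ldots,n_l)$ therefore form a stratum
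\begin{equation}\label{eq:Stratum}
T \cong C_k(K;X) \times \bR^l \times F_{n_1} \times \cdots \times F_{n_l},
\end{equation}
where $\bR^l$ parametrises the heights, $F_1 := D^\circ \times (X \setminus V)$, and $F_\nu := C_\nu(D^\circ;X)$ for $\nu \geq 2$. Having at most $l$ distinct positive heights is a closed condition, and on the locus with exactly $l$ the type is locally constant. So by the exact sequence in (b), it is enough to show that $H^{nm-i}_c(T;w)=0$ for each $T$.

By (a) we have
$$\dim C_k(K;X) \leq k(m-1), \qquad \dim(\bR \times F_1) \leq m-1,$$
while $\bR \times F_\nu$ is a manifold of dimension $\nu(m-1)+1$ for $\nu \geq 2$. If $\beta$ denotes the number of groups having at least two points, then $\beta \leq n/2$ and
\begin{equation}\label{eq:Dim}
\dim T \leq n(m-1)+\beta \leq nm - n/2 < nm-i.
\end{equation}
The required vanishing follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
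Lemma \ref{lem:Left} gives $rs=\Id$ in all degrees. Propositions \ref{prop:Cancel} and \ref{prop:GP}, with Lemma \ref{lem:Labels}, show that $\Pi=\Id-sr$ is zero on $H_i(C_{n+1};\bZ)$ for $2i<n+1$. So $r$ is a two-sided inverse to $s$ for $2i \leq n$.
\end{proof}

\section{Inverting 2}\label{sec:Half}

The slope $\tfrac12$ came from the term $\beta$ in \eqref{eq:Dim}. When $d \geq 3$ two points can be exchanged without changing their common height, and away from the prime $2$ this removes that term.

\begin{proof}[Proof of Theorem \ref{thm:Half}]
Let $R := \bZ[\tfrac12]$. Arguing as in \S\ref{sec:GP}, it is enough to show that $H^q_c(T;R \otimes w)=0$ for $q>n(m-1)$ and each stratum $T$. For then $H_i(Y;R) \to H_i(C_n;R)$ is surjective for $i<n$, and $\Pi$ vanishes in these degrees.

The restriction of $w$ to \eqref{eq:Stratum} is an external tensor product of local systems of rank one on the factors, since orienting $C_n$ at a configuration amounts to orienting the space of each of its groups. Let $\nu \geq 2$, and let $\sgn$ be the local system on $F_\nu$ given by the sign of the permutation of the points. The points move in the open subset $(0,\infty) \times D^\circ \times X$ of $\bR^m$, so the factor of $w$ on $F_\nu$ is $\sgn^{\otimes m}$. The orientation sheaf of $F_\nu$ itself is $\sgn^{\otimes (m-1)}$. Hence (c) gives
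$$H^{\nu(m-1)}_c(F_\nu;R \otimes \sgn^{\otimes m}) \cong H_0(F_\nu;R \otimes \sgn).$$
As $\dim D \geq 2$, the space $F_\nu$ is path-connected and contains a loop which transposes two points, so this group is $R/2=0$.

Thus each of the $\beta$ factors $F_\nu$ with $\nu \geq 2$ has no compactly supported cohomology in its top dimension. By the K\"unneth theorem for compact supports \cite[II.15]{Bredon}, the top non-vanishing degree of such an external product is at most the sum of those of its factors. So the bound $n(m-1)+\beta$ of \eqref{eq:Dim} drops to $n(m-1)$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnol'd, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. \textbf{21} (1970), 30--52.

\bibitem{Bredon} G.~E. Bredon, \emph{Sheaf theory}, second ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{Brown} M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. \textbf{75} (1962), 331--341.

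\bibitem{CP} F.~Cantero and M.~Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. \textbf{20} (2015), 753--805.

\bibitem{CEF} T.~Church, J.~S. Ellenberg and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Mathematics 533, Springer, 1976.

\bibitem{Dold} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. \textbf{75} (1962), 8--16.

\bibitem{DH} P.~H. Doyle and J.~G. Hocking, \emph{A decomposition theorem for $n$-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{13} (1962), 469--471.

\bibitem{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem{Fuks} D.~B. Fuks, \emph{Cohomologies of the braid group mod $2$}, Funct. Anal. Appl. \textbf{4} (1970), 143--151.

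\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{KM} A.~Kupers and J.~Miller, \emph{Improved homological stability for configuration spaces after inverting $2$}, Homology Homotopy Appl. \textbf{17} (2015), 255--266.

\bibitem{McDuff} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975), 91--107.

\bibitem{MW} J.~Miller and J.~C.~H. Wilson, \emph{Higher-order representation stability and ordered configuration spaces of manifolds}, Geom. Topol. \textbf{23} (2019), 2519--2591.

\bibitem{Nakaoka} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. \textbf{71} (1960), 16--42.

\bibitem{RW} O.~Randal-Williams, \emph{Homological stability for unordered configuration spaces}, Q. J. Math. \textbf{64} (2013), 303--326; arXiv:1105.5257.

\bibitem{RWCells} O.~Randal-Williams, \emph{Classical homological stability from the point of view of cells}, Algebr. Geom. Topol. \textbf{24} (2024), 1691--1712.

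\bibitem{RWMonoids} O.~Randal-Williams, \emph{Configuration spaces as commutative monoids}, with an appendix with Q.~P. Ho, arXiv:2306.02345.

\bibitem{Segal} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. \textbf{143} (1979), 39--72.

\end{thebibliography}

\end{document}
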